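\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[noend]{algorithmic}
\usepackage{algorithm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\OPT}{OPT}
\newcommand{\ex}{\operatorname{E}}
\newcommand{\alg}{{\sf RP}}
\newcommand{\sndp}{\text{\sc survivable network design}}
\newcommand{\dbsndp}{\text{\sc degree-bounded survivable network design}}
\newcommand{\dbsf}{\text{\sc degree-bounded Steiner forest}}

\title{Online Degree-Bounded Survivable Network Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We determine the randomized competitive ratio of minimum-degree survivable network design. A graph on $n$ vertices is known in advance, and demands $(s,t,r)$ arrive one at a time. After each arrival the algorithm must add edges to its subgraph so that $s$ and $t$ are joined by $r$ edge-disjoint paths. The objective is the maximum degree. For $r=1$ the optimal ratio is $\Theta(\log n)$, as shown by Dehghani, Ehsani, Hajiaghayi, Liaghat, and R\"acke (SODA'16). To our knowledge, no nontrivial bound was known for larger requirements.

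We give a randomized polynomial-time algorithm with competitive ratio $O(\log^2 n)$. It handles arbitrary requirements, meets each of them exactly, and its ratio does not depend on the largest requirement $k$. If the demands can be met within given degree bounds $b_v$, the algorithm keeps the degree of every vertex $v$ at $O(\log^2 n)\cdot(b_v+k)$. We also prove that every randomized algorithm has ratio $\Omega(\log^2 n)$, already for $k=2$. Thus the second path costs one more logarithmic factor, and all further paths cost only a constant factor.
\end{abstract}

\section{Introduction}

Two basic requests of a communication network are that it survive link failures and that none of its nodes handle too many links. The \dbsndp{} problem combines them. We are given a graph and a set of demands $(s_i,t_i,r_i)$, and we look for a subgraph of small degree in which each pair $s_i,t_i$ is joined by $r_i$ edge-disjoint paths. The offline problem is well understood. F\"urer and Raghavachari~(\cite{FR94}, J.~of Algorithms'94) came within one of the optimal degree for Steiner trees. For general requirements, Lau, Naor, Salavatipour, and Singh~(\cite{LNSS09}, STOC'07) came within a constant factor.

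Dehghani, Ehsani, Hajiaghayi, Liaghat, and R\"acke~(\cite{DEHLR16}, SODA'16) brought degree bounds to the online setting, where demands arrive over time and edges cannot be returned. They proved that a greedy algorithm is $O(\log n)$-competitive for \dbsf{}, the case $r_i=1$, and that this is optimal. They also proposed the online versions of the other classical degree-bounded problems as a goal. Among these, \dbsndp{} is the central one, and to our knowledge it has remained open even for $r_i\le 2$.

Greedy augmentation breaks down as soon as two paths are required. Take a path $v_1,v_2,\dots$ and a vertex $w$ adjacent to all of its vertices, and present the demands $(v_1,v_i,2)$ for $i=2,3,\dots$. Serving each demand with as few new edges as possible adds $wv_i$ every time. The optimum is a single cycle. An algorithm must therefore buy edges that help demands it has not seen. Doing so for large requirements is a known difficulty in online network design. When the objective is total edge cost, the ratio of Gupta, Krishnaswamy, and Ravi~(\cite{GKR12}, STOC'09) grows linearly with $k=\max_i r_i$. The published ratios that avoid this factor provide fewer paths than were requested~\cite{DEHLS18,HS26}.

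In this paper we settle the online problem for the maximum degree. We give an $O(\log^2 n)$-competitive algorithm that provides all requested paths, for every $k$, and we prove a matching lower bound.

\subsection{Our Contributions}

Let $\OPT$ denote the smallest maximum degree of a subgraph that satisfies all demands. Our main result is the following.

\begin{theorem}\label{thm:main}
There is a randomized polynomial-time online algorithm that satisfies every demand on arrival and whose output has maximum degree $O(\log^2 n)\cdot\OPT$, both in expectation and with probability at least $1-n^{-3}$. The requirements are arbitrary, and the algorithm needs no advance knowledge of $k$ or $\OPT$.
\end{theorem}

We derive it from a statement about \emph{non-uniform} degree bounds, which we prove for an algorithm called \emph{random pruning} (\alg{}).

\begin{theorem}\label{thm:bounds}
Suppose \alg{} is given an integer $k$ and bounds $b_v\ge0$ such that all requirements are at most $k$ and some subgraph with degrees at most $b_v$ satisfies all demands. Then \alg{} satisfies every demand on arrival, and with probability at least $1-n^{-3}$ its output $H$ has
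\[
\deg_H(v)\le O(\log^2 n)\cdot(b_v+k)\qquad\text{for every vertex }v\enspace.
\]
\end{theorem}

Since an endpoint of a demand needs degree at least its requirement, we have $k\le\OPT$. This is why the term $k$ disappears in Theorem~\ref{thm:main}.

As in~\cite{DEHLR16}, the algorithm avoids vertices of high load, and the analysis studies the chain of vertex sets above each load threshold. Call the vertices of one such set $\Gamma$ \emph{hubs}. It suffices to show that the algorithm buys only $O(\log n)\cdot\sum_{v\in\Gamma}(b_v+k)$ edges at hubs in the situations where edges away from the hubs do not suffice. For $k=1$ one can count connected components. For larger $k$ we use three ingredients.

The first is a \emph{backbone} that makes the hubs as well connected to each other as the usable edges allow, up to $k$. We show that this takes $O(k)$ edges per hub on average. Once the backbone is present, the other edges at hubs behave like elements of a matroid: the number of them needed for feasibility does not depend on which of them are available. This property is related to Frank's theorem on connectivity augmentation~\cite{F92}.

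The second is a random order on the edges. The algorithm discards edges from last to first as long as the demands remain satisfied, and it buys what is left. The $j$-th edge is bought only if it is indispensable at a time when the first $j$ edges are all present. Our main structural result, Lemma~\ref{lem:critical}, says that over the \emph{entire} run only $M=O(\sum_{v\in\Gamma}(b_v+k))$ of the first $j$ edges are ever indispensable. Backwards analysis~\cite{S93}, in the form Chan~\cite{C98} used for the sampling lemma of Karger, Klein, and Tarjan~\cite{KKT95}, then suggests that the $j$-th edge is bought with probability at most $M/j$.

The third ingredient makes this last step valid. The hubs and the backbone depend on the random order, so backwards analysis does not apply directly. We design the pruning to ignore earlier purchases, except through the hubs and the backbones. Their whole history can be described with $O(M\log n)$ bits, and a union bound over all histories costs only a constant factor. The details are in Section~\ref{sec:alg}.

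Both logarithmic factors are necessary.

\begin{theorem}\label{thm:lb}
Every randomized online algorithm for \dbsndp{} has competitive ratio $\Omega(\log^2 n)$. This holds even if all requirements equal $2$, all demands share an endpoint, and $\OPT\le3$.
\end{theorem}

Our results leave three questions open. We do not know whether randomization is needed, or whether the term $k$ in Theorem~\ref{thm:bounds} can be removed for vertices with $b_v\ll k$. Also, our method does not handle edge costs.

\subsection{Related Degree-Bounded Connectivity Problems}

For spanning trees with edge costs, Goemans~(\cite{G06}, FOCS'06) and Singh and Lau~(\cite{SL07}, STOC'07) obtained optimal cost while exceeding the degree bounds by $2$ and by $1$, respectively. For general requirements, the known algorithms extend the iterative rounding method of Jain~\cite{J01} and pay twice the optimal cost. The degree guarantee is $2b_v+3$ in~\cite{LNSS09} and $2b_v+2$ in the work of Louis and Vishnoi~\cite{LV10}. Lau and Singh~(\cite{LS13}, STOC'08) obtained $b_v+O(k)$, so an additive term of order $k$ also appears offline. Ene and Vakilian~(\cite{EV14}, STOC'14) treat element and vertex connectivity. All of these algorithms need the demands in advance.

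\subsection{Related Online Problems}

The closest work is~\cite{DEHLR16}, which also shows that degree bounds and unrestricted edge costs cannot be handled together online. Dehghani \textit{et al.}~(\cite{DEHLRS16}, ICALP'16) gave polylogarithmic bicriteria guarantees for \dbsf{} with polynomially bounded costs. Both papers treat only $k=1$. Fractional relaxations of degree-bounded problems fall under the online mixed packing and covering framework of Azar \textit{et al.}~(\cite{ABFP13}, SODA'13). Our algorithm does not use a fractional solution.

Without degree bounds, the optimal ratio for online Steiner tree and forest is $\Theta(\log n)$~\cite{IW91,BC97}. For online \sndp{} with edge costs, the ratio of~\cite{GKR12} is $\tilde O(k\log^3 n)$. Polylogarithmic ratios were obtained by Dehghani \textit{et al.}~(\cite{DEHLS18}, ICALP'18) with about half of the requested paths, and by Hajiaghayi and Seddighin~\cite{HS26} with a $1/(1+\varepsilon)$ fraction of them. The latter paper bounds its number of repairs by counting connectivity classes at all levels. We use a version of this potential that counts only classes of hubs. The problem of raising the connectivity of a given graph by one has optimal ratio $\Theta(\log n)$, by results of Naor, Umboh, and Williamson~\cite{NUW22}, Garg and Subramanian~(\cite{GS26}, SODA'26), and Garg, Hommelsheim, and Lindermayr~\cite{GHL26}.

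\subsection{Preliminaries}

Let $G=(V,E)$ be a simple undirected graph with $n\ge2$ vertices and $m$ edges. Logarithms are to base $2$. We identify a set $J\subseteq E$ with the graph $(V,J)$, and we write $J+e$ and $J-e$ for adding and removing an edge. An edge \emph{touches} a vertex set if it has an endpoint in the set, and it \emph{crosses} the set if it has exactly one. Let $d_J(S)$ be the number of edges of $J$ that cross $S$. An \emph{$(s,t)$-cut} is a vertex set that contains exactly one of $s$ and $t$. Let $\lambda_J(s,t)$ be the minimum of $d_J$ over all $(s,t)$-cuts, which is the maximum number of edge-disjoint $(s,t)$-paths in $J$. For each $j\ge 0$, the condition $\lambda_J(s,t)\ge j$ defines an equivalence relation on $V$. We call its classes the \emph{$j$-classes} of $J$.

A graph $J$ is \emph{feasible} for a set $D$ of demands if $\lambda_J(s,t)\ge r$ for every $(s,t,r)\in D$. Equivalently, $d_J(S)\ge\rho(S)$ for all $S$, where $\rho(S)$ is the largest requirement of a demand whose endpoints $S$ separates, or $0$ if there is none. We assume that $G$ is feasible. In the online problem the algorithm knows $G$, and it maintains a growing set $H\subseteq E$ that must be feasible for the demands seen so far. The demand sequence is fixed before the algorithm makes its random choices. We skip repeated demands, so there are at most $n^3/2$ of them. We may also assume that $k\le n$ and $b_v\le n$.

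We use the following standard inequalities (see~\cite{J01}) for $S,S'\subseteq V$:
\begin{align}
d_J(S\cap S')+d_J(S\cup S')&\le d_J(S)+d_J(S')\enspace,\label{eq:sub}\\
d_J(S\setminus S')+d_J(S'\setminus S)&= d_J(S)+d_J(S')-2\gamma\enspace,\label{eq:posi}\\
\rho(S)+\rho(S')&\le\max\{\rho(S\cap S')+\rho(S\cup S'),\ \rho(S\setminus S')+\rho(S'\setminus S)\}\enspace.\label{eq:skew}
\end{align}
Here $\gamma$ is the number of edges of $J$ between $S\cap S'$ and $V\setminus(S\cup S')$. We also need the non-crossing lemma of Gomory and Hu~\cite{GH61}, in the following form.

\begin{lemma}\label{lem:gh}
Let $X$ be a minimum $(a,b)$-cut of $J$, and let $s\ne t$. Then some minimum $(s,t)$-cut of $J$ is contained in $X$ or in $V\setminus X$. If $s$ and $t$ lie on the same side of $X$, this cut can be chosen inside that side.
\end{lemma}
\begin{proof}
Let $S$ be a minimum $(s,t)$-cut. If both $S$ and $X$ separate both pairs, then $d_J(S)=d_J(X)$ and we can take $X$. Otherwise, by complementing the sets and swapping names within the pairs, we can arrange that $s\in S\cap X$, $t\notin S$, $a\in X$, and $b\notin S\cup X$. Then $d_J(S\cup X)\ge d_J(X)$, so \eqref{eq:sub} gives $d_J(S\cap X)\le d_J(S)$. The set $S\cap X$ is the required cut.
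\end{proof}

\section{Online Degree-Bounded Survivable Network Design}\label{sec:alg}

We describe \alg{} for given $k$ and $b_v$. Put
\[
\beta_v=b_v+k\qquad\text{and}\qquad\theta_v=1+\lceil 5000\,\beta_v\log n\rceil\enspace.
\]
For a vertex set $\Gamma$, let $b(\Gamma)$ and $\beta(\Gamma)$ be the sums of $b_v$ and of $\beta_v$ over $\Gamma$. We have not tried to optimize constants.

The \emph{level} of a vertex $v$ is $\lfloor\deg_H(v)/\theta_v\rfloor$, where $H$ is the current solution. The level of an edge is the larger level of its endpoints. Levels lie in $\{0,\dots,n-1\}$ and never decrease. Let $\Gamma_\ell$ be the set of vertices of level at least $\ell$. Let $E_{\le\ell}$ and $E_{<\ell}$ be the sets of edges of level at most $\ell$ and less than $\ell$. Thus $E_{<\ell}$ consists of the edges that do not touch $\Gamma_\ell$.

For every $\ell$, the algorithm draws an independent uniformly random order $\pi_\ell$ of $E$ at the start. It also maintains a \emph{backbone} $Q_\ell\subseteq H$, which is initially empty. We say that level $\ell$ is \emph{linked} if
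\begin{equation}\label{eq:linked}
\lambda_{Q_\ell}(a,b)\ge\min\{k,\ \lambda_{H\cup E_{\le\ell}}(a,b)\}\qquad\text{for all distinct }a,b\in\Gamma_\ell\enspace.
\end{equation}
A \emph{minimal $(s,t)$-augmentation} of $J$ is an inclusion-wise minimal edge set $N$ with $\lambda_{J\cup N}(s,t)>\lambda_J(s,t)$.

The following \emph{pruning} procedure selects edges without buying them. Start with $J=E$, and run stages $\ell=n-1,\dots,0$. In stage $\ell$, first add $Q_\ell$ to $J$. Then go through the edges in the reverse of the order $\pi_\ell$. Delete an edge $e$ from $J$ if $e$ has level $\ell$, $e\notin Q_\ell$, and $J-e$ is feasible for the demands seen so far. Let $W_\ell$ be the set of edges of level $\ell$ outside $Q_\ell$ that survive stage $\ell$.

Each demand starts a \emph{round}, which is a sequence of \emph{iterations}. An iteration runs the pruning from scratch and finds the highest level $\ell$ that is not linked or has $W_\ell\not\subseteq H$. If there is no such level, the round ends. Otherwise the iteration performs one \emph{step of level $\ell$}.
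\begin{itemize}
\item \emph{Linking step.} If level $\ell$ is not linked, choose a pair $a,b$ that violates \eqref{eq:linked} and a minimal $(a,b)$-augmentation $N\subseteq H\cup E_{\le\ell}$ of $Q_\ell$. Add $N$ to $Q_\ell$ and to $H$.
\item \emph{Pruning step.} If level $\ell$ is linked, add one edge of $W_\ell\setminus H$ to $H$.
\end{itemize}
Algorithm~\ref{alg:rp} in the appendix summarizes \alg{}. Every step enlarges $H$ or a backbone, so there are at most $(n+1)m$ steps in total. Each iteration needs polynomially many maximum flow computations. The pruned graph $J$ is always feasible, and it is contained in $H$ when a round ends. Hence \alg{} runs in polynomial time and satisfies every demand on arrival.

\subsection{Analysis}

We first bound the size of the backbones. We then show that, in the presence of a backbone, the number of edges needed at the hubs is stable under changes of the graph. This gives a deterministic bound on the number of indispensable edges, which we turn into a bound on the number of pruning steps. Finally we show that $\beta(\Gamma_\ell)$ halves from each level to the next.

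\paragraph{The size of a backbone.}
An augmenting path may pass through many hubs. The first lemma shows that it then improves the connectivity among them.

\begin{lemma}\label{lem:aug}
Let $N$ be a minimal $(s,t)$-augmentation of $J$, and let $q=\lambda_J(s,t)$.
\begin{enumerate}[label=(\alph*)]
\item Every $(q+1)$-class of $J$ is touched by at most two edges of $N$.
\item If $a$ and $b$ are endpoints of edges of $N$ and lie in different $(q+1)$-classes of $J$, then $\lambda_{J\cup N}(a,b)>\lambda_J(a,b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Fix an integral maximum $(s,t)$-flow in $J$ and a simple augmenting path in $J\cup N$. By minimality the path uses all edges of $N$. Let $x$ and $y$ be its first and last vertex in the given class. Every $(x,y)$-cut has at least $q+1$ edges of $J$ and carries net flow at most $q$. So the residual graph of $J$ has a path from $x$ to $y$, and we can use it as a shortcut. By minimality the bypassed part contains no edge of $N$. Hence only the edge entering $x$ and the edge leaving $y$ can belong to $N$ and touch the class.

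(b) Suppose not, and let $X$ be a minimum $(a,b)$-cut of $J\cup N$. Then $d_{J\cup N}(X)=\lambda_J(a,b)\le q$. So no edge of $N$ crosses $X$, and $X$ is a minimum $(a,b)$-cut of every graph between $J$ and $J\cup N$. Since $\lambda_{J\cup N}(s,t)>q$, the vertices $s$ and $t$ lie on the same side of $X$. One of $a,b$ lies on the other side, and so do both ends of an edge $f\in N$ incident to it. By minimality, $s$ and $t$ have connectivity $q$ in $(J\cup N)-f$. By Lemma~\ref{lem:gh} this graph has a minimum $(s,t)$-cut inside the side of $s$ and $t$. The edge $f$ does not cross this cut, which contradicts $\lambda_{J\cup N}(s,t)>q$.
\end{proof}

For a set $\Gamma\subseteq V$ of hubs, define
\[
\Psi_\Gamma(J)=\sum_{j=1}^{k}\bigl(\text{number of $j$-classes of $J$ that intersect }\Gamma\bigr)\enspace.
\]
We have $0\le\Psi_\Gamma\le k|\Gamma|$. Adding edges can only merge classes. Hence for $J\subseteq J'$ and $\Gamma'\subseteq\Gamma$,
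\begin{equation}\label{eq:subset}
0\le\Psi_{\Gamma'}(J)-\Psi_{\Gamma'}(J')\le\Psi_{\Gamma}(J)-\Psi_{\Gamma}(J')\enspace.
\end{equation}
We omit the subscript when $\Gamma$ is fixed.

\begin{lemma}\label{lem:pot}
Let $J\subseteq J'$ and $\Delta=\Psi(J)-\Psi(J')$.
\begin{enumerate}[label=(\alph*)]
\item If $P\subseteq\Gamma$ and $\lambda_J(a,b)<\min\{k,\lambda_{J'}(a,b)\}$ for all distinct $a,b\in P$, then $\Delta\ge|P|-1$.
\item If $J'=J\cup N$ for a minimal $(s,t)$-augmentation $N$, where $s,t\in\Gamma$ and $\lambda_J(s,t)<k$, then at most $4\Delta$ edges of $N$ touch $\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Assume $P\neq\emptyset$, and let $p_j$ be the number of $j$-classes of $J$ that intersect $P$. Then $p_0=1$ and $p_k=|P|$. Vertices of $P$ in the same $(j-1)$-class of $J$ are in the same $j$-class of $J'$. So the $j$-th term of $\Psi$ drops by at least $p_j-p_{j-1}$. Sum over $j$.

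(b) Let $q=\lambda_J(s,t)$, and let $p$ be the number of $(q+1)$-classes of $J$ that contain a hub incident to $N$. By Lemma~\ref{lem:aug}(a), at most $2p$ edges of $N$ touch $\Gamma$. Choose one such hub from each of these classes. Lemma~\ref{lem:aug}(b) and part (a) give $\Delta\ge p-1$. Part (a) with $P=\{s,t\}$ gives $\Delta\ge1$. Thus $2p\le4\Delta$.
\end{proof}

Let $\Gamma_\ell^*$ denote the set $\Gamma_\ell$ at the end of the run. A linking step of level $\ell'\ge\ell$ augments a pair in $\Gamma^*_\ell$. Summing Lemma~\ref{lem:pot}(b) over these steps, with $\Gamma=\Gamma_\ell^*$, we obtain at all times
\begin{equation}\label{eq:backbone}
\bigl|\{e\in Q_{\ell'}: e\text{ touches }\Gamma_\ell^*\}\bigr|\le4k|\Gamma_\ell^*|\qquad\text{for all }\ell'\ge\ell\enspace.
\end{equation}

\paragraph{Saturated pairs.}
Fix a set $\Gamma$ of hubs and a set $D$ of demands with requirements at most $k$. We call a pair of edge sets $A\subseteq K$ \emph{saturated} if every edge of $K\setminus A$ touches $\Gamma$ and
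\[
\min\{k,\lambda_A(a,b)\}=\min\{k,\lambda_K(a,b)\}\qquad\text{for all distinct }a,b\in\Gamma\enspace.
\]
The second condition is equivalent to $\Psi(A)=\Psi(K)$. One should think of $K$ as the available edges and of $A$ as the free ones. If only the first condition holds, we can add minimal augmentations between hubs to $A$ until the second holds too. By Lemma~\ref{lem:pot}(b), this gives a saturated pair $(A',K)$ with
\begin{equation}\label{eq:saturate}
A\subseteq A'\qquad\text{and}\qquad|A'\setminus A|\le4\bigl(\Psi(A)-\Psi(K)\bigr)\enspace.
\end{equation}

The next lemma is an exchange property. A new edge can be replaced by few old edges, unless it improves the connectivity among many hubs.

\begin{lemma}\label{lem:exchange}
Let $(A,K)$ be saturated, let $K$ be feasible, and let $e\notin K$. Suppose that $A\subseteq J\subseteq K$ and that $J+e$ is feasible. Let $R\subseteq K\setminus J$ be a minimal set such that $J\cup R$ is feasible, and put $\Delta=\Psi(K)-\Psi(K+e)$. Then $|R|\le2+2\Delta$. If $e$ touches $\Gamma$ and $\Delta=0$, then $|R|\le1$.
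\end{lemma}
\begin{proof}
Write $e=xy$, with $y\in\Gamma$ if $e$ touches $\Gamma$. For each $f\in R$ fix an endpoint $w_f\in\Gamma$. We show that at most two of the $w_f$ lie in any one $k$-class, and that $e$ improves the connectivity between those in different classes.

Every set $S$ with $d_J(S)<\rho(S)$ is crossed by $e$ and has $d_{J+e}(S)=\rho(S)$. Let $\mathcal V$ be the family of such sets that contain $x$ and not $y$. It is closed under intersection and union. Indeed, let $S,S'\in\mathcal V$. The edge $e$ joins $S\cap S'$ to $V\setminus(S\cup S')$. So \eqref{eq:posi} and the feasibility of $J+e$ give $\rho(S\setminus S')+\rho(S'\setminus S)\le\rho(S)+\rho(S')-2$. By \eqref{eq:skew} and \eqref{eq:sub}, we then have $d_{J+e}=\rho$ on both $S\cap S'$ and $S\cup S'$. As $e$ crosses these two sets, they belong to $\mathcal V$.

Every set in $\mathcal V$ is crossed by an edge of $R$. By minimality, each $f\in R$ has a set $S_f\in\mathcal V$ that is crossed by $f$ and by no other edge of $R$. Let $Z$ be a $k$-class of $A$. Since $d_A(S_f)<k$, the set $S_f$ either contains $Z$ or is disjoint from it. Consider distinct $f,g\in R$ with $w_f,w_g\in Z$.
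\begin{itemize}
\item Suppose $S_f$ and $S_g$ are both disjoint from $Z$. Since $f$ does not cross $S_g$, it has no endpoint in $S_g$. Likewise $g$ has none in $S_f$. Then no edge of $R$ crosses $S_f\cap S_g$, a contradiction.
\item Suppose $S_f$ and $S_g$ both contain $Z$. Then $f$ lies inside $S_g$ and $g$ lies inside $S_f$. So no edge of $R$ crosses $S_f\cup S_g$, again a contradiction.
\end{itemize}
Hence at most two edges $f\in R$ have $w_f\in Z$. If $y\in Z$, then all sets of $\mathcal V$ are disjoint from $Z$, and there is at most one such edge.

Now let $U$ consist of the vertices $w_f$, together with $y$ if $y\in\Gamma$. Let $w,w'\in U$ lie in different $k$-classes of $A$. By saturation, $\lambda_K(w,w')=\lambda_A(w,w')<k$. We claim that
\begin{equation}\label{eq:raise}
\lambda_{K+e}(w,w')>\lambda_K(w,w')\enspace.
\end{equation}
If not, a minimum $(w,w')$-cut $X$ of $K+e$ is crossed only by edges of $A$. It is then a minimum $(w,w')$-cut of every graph between $A$ and $K+e$. Take any $f\in R$. The graph $(J\cup R)-f$ violates some demand. By Lemma~\ref{lem:gh}, it has a violated cut $S$ for this demand that is contained in one side of $X$. Both $f$ and $e$ cross $S$, and neither crosses $X$. So $f$ and $e$ lie on the same side of $X$. This holds for every $f\in R$, so all of $U$ lies on one side of $X$. This contradiction proves \eqref{eq:raise}.

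By \eqref{eq:raise} and Lemma~\ref{lem:pot}(a), the set $U$ intersects at most $\Delta+1$ of the $k$-classes of $A$. Thus $|R|\le2(\Delta+1)$. If $y\in\Gamma$ and $\Delta=0$, every $w_f$ lies in the class of $y$, and so $|R|\le1$.
\end{proof}

For $A\subseteq K$ with $K$ feasible for $D$, define
\[
\varphi_D(A,K)=\min\{|M|: M\subseteq K,\ A\cup M\text{ is feasible for }D\}\enspace.
\]
This quantity does not involve $\Gamma$. It can only grow when $A$ or $K$ shrinks or when $D$ grows. For saturated pairs we can also control changes in the opposite direction.

\begin{lemma}\label{lem:stable}
Let $(A,K)$ be saturated, and let $K$ be feasible for $D$.
\begin{enumerate}[label=(\alph*)]
\item If $K\subseteq K'$ and $(A,K')$ is saturated, then $\varphi_D(A,K)=\varphi_D(A,K')$.
\item If $A\subseteq A'$, $K\subseteq K'$, and $(A',K')$ is saturated, then
\[
\varphi_D(A,K)\le\varphi_D(A',K')+2|A'\setminus A|+6\bigl(\Psi(K)-\Psi(K')\bigr)\enspace.
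\]
\item If $D^-$ is obtained by removing one demand from $D$, then $\varphi_D(A,K)\le\varphi_{D^-}(A,K)+2k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) It suffices to treat $K'=K+e$. Then $e$ touches $\Gamma$ and $\Psi(K+e)=\Psi(K)$. If an optimal set $M$ for $(A,K')$ contains $e$, apply Lemma~\ref{lem:exchange} to $J=(A\cup M)-e$. It replaces $e$ by at most one edge of $K$.

(b) We maintain a saturated pair $(\hat A,\hat K)$, starting from $(A,K)$, and insert the edges $e\in A'\setminus A$ one at a time. If $e\in\hat K$, we add $e$ to $\hat A$, which lowers $\varphi_D$ by at most $1$.

If $e\notin\hat K$, let $\Delta=\Psi(\hat K)-\Psi(\hat K+e)$. By \eqref{eq:saturate}, we can extend $\hat A+e$ by at most $4\Delta$ edges to a set $\hat A_1$ such that $(\hat A_1,\hat K+e)$ is saturated. This is our next pair. Let $M$ be optimal for it, and apply Lemma~\ref{lem:exchange} to $(\hat A,\hat K)$ and $J=(\hat A_1\cup M)-e$. The resulting graph $J\cup R\subseteq\hat K$ is feasible and has at most $|M|+4\Delta+(2+2\Delta)$ edges outside $\hat A$. So $\varphi_D$ drops by at most $2+6\Delta$.

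The total drop is at most $2|A'\setminus A|+6(\Psi(K)-\Psi(K'))$. At the end $A'\subseteq\hat A\subseteq\hat K\subseteq K'$, so $(\hat A,K')$ is saturated. By part (a), $\varphi_D(\hat A,\hat K)=\varphi_D(\hat A,K')\le\varphi_D(A',K')$.

(c) Let $(s,t,r)$ be the removed demand. Start with $J=A\cup M$ for a set $M$ that is optimal for $D^-$. While $q=\lambda_J(s,t)<r$, add a minimal $(s,t)$-augmentation $N\subseteq K$ to $J$. Every edge of $N$ touches $\Gamma$. All hubs incident to $N$ lie in one $(q+1)$-class of $J$, since otherwise Lemma~\ref{lem:aug}(b) would contradict saturation. So $|N|\le2$ by Lemma~\ref{lem:aug}(a). At most $k$ augmentations are needed.
\end{proof}

\paragraph{Critical edges.}
We return to the algorithm and fix a level $\ell$. We say that level $\ell$ is \emph{ready} in an iteration if it is linked and $W_{\ell'}\subseteq H$ for all $\ell'>\ell$. It is ready whenever a pruning step of level $\ell$ is made, and also in the last iteration of every round.

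Let $e_1,\dots,e_m$ be the edges in the order $\pi_\ell$, and let $F_j=\{e_1,\dots,e_j\}$. In a given iteration, let $J_j$ be the graph in stage $\ell$ of the pruning after $e_m,\dots,e_{j+1}$ have been examined. An edge $f\in F_j$ is \emph{$j$-critical} in this iteration if it has level $\ell$, $f\notin Q_\ell$, and $J_j-f$ is infeasible. Thus $e_j\in W_\ell$ exactly when $e_j$ is $j$-critical. Let $C_j$ be the set of edges that are $j$-critical in at least one iteration in which level $\ell$ is ready.

\begin{lemma}\label{lem:critical}
For every outcome of the random orders and every $j$, we have $|C_j|\le b(\Gamma_\ell^*)+30k|\Gamma_\ell^*|$.
\end{lemma}
\begin{proof}
Write $\Gamma=\Gamma_\ell^*$ and $F=F_j$. Number the iterations in which level $\ell$ is ready by $\tau=1,2,\dots$. The last one is the last iteration of the run. Let $\Gamma^\tau$, $Q^\tau$, $H^\tau$, $E^\tau_{\le\ell}$, and $E^\tau_{<\ell}$ be the values of $\Gamma_\ell$, $Q_\ell$, $H$, $E_{\le\ell}$, and $E_{<\ell}$ at the start of iteration $\tau$. Let $D^\tau$ be the set of demands seen so far, including the current one. For $C\subseteq F$ put
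\[
K^\tau=H^\tau\cup E^\tau_{\le\ell}\qquad\text{and}\qquad
A^\tau(C)=Q^\tau\cup E^\tau_{<\ell}\cup\bigl((F\setminus C)\cap E^\tau_{\le\ell}\bigr)\enspace.
\]
Since level $\ell$ is linked, $(A^\tau(C),K^\tau)$ is saturated for the hub set $\Gamma^\tau$. Every edge of $J_j$ of level above $\ell$ lies in a backbone or in some $W_{\ell'}$ with $\ell'>\ell$, so it has been bought. Therefore
\begin{equation}\label{eq:sandwich}
A^\tau(C)\subseteq J_j\subseteq K^\tau\enspace.
\end{equation}
In particular $K^\tau$ is feasible for $D^\tau$, and we can define the potential
\[
\Phi^\tau(C)=\varphi_{D^\tau}(A^\tau(C),K^\tau)\enspace.
\]
We let $C$ collect the critical edges as they appear. The following claims show that each of them raises the potential, that the potential loses little over time, and that it ends up small.

\begin{claim}\label{cl:gain}
If $f\notin C$ is $j$-critical in iteration $\tau$, then $\Phi^\tau(C+f)\ge\Phi^\tau(C)+1$.
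\end{claim}
\begin{proof}
We have $A^\tau(C+f)=A^\tau(C)-f$. By \eqref{eq:sandwich} and Lemma~\ref{lem:stable}(a), both potentials keep their values if we replace $K^\tau$ by $J_j$. Every feasible subgraph of $J_j$ contains $f$, and the claim follows.
\end{proof}

\begin{claim}\label{cl:loss}
There are numbers $\delta_\tau\ge0$ with $\sum_\tau\delta_\tau\le16k|\Gamma|$ such that $\Phi^{\tau+1}(C)\ge\Phi^\tau(C)-\delta_\tau$ for all $C\subseteq F$.
\end{claim}
\begin{proof}
Write $(A,K)=(A^\tau(C),K^\tau)$ and $(A',K')=(A^{\tau+1}(C),K^{\tau+1})$. Throughout this proof, saturation refers to the hub set $\Gamma^\tau$. We first remove the edges that become unavailable and then add the new ones. Put
\[
K^-=K\cap K',\qquad A^-=A\cap K',\qquad A^+=A^-\cup Q^{\tau+1}\enspace.
\]

Let $\chi_\tau=1$ if $\Gamma_{\ell+1}$ grows between the two iterations, and $\chi_\tau=0$ otherwise. If $\chi_\tau=0$, then $K^-=K$ and we put $D^-=D^\tau$. If $\chi_\tau=1$, let $D^-$ be $D^\tau$ without its current demand. In both cases $K^-$ is feasible for $D^-$, because in the second case it contains $H^\tau$, which satisfies the demands of all earlier rounds. Lemma~\ref{lem:stable}(c) and monotonicity give
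\[
\Phi^\tau(C)\le\varphi_{D^-}(A,K)+2k\chi_\tau\le\varphi_{D^-}(A^-,K^-)+2k\chi_\tau\enspace.
\]

The pair $(A^-,K^-)$ is saturated, because $Q^\tau\subseteq A^-$ and $K^-\setminus A^-\subseteq K\setminus A$. The pair $(A^+,K')$ is saturated as well. Indeed, every edge of $K'$ that does not touch $\Gamma^\tau$ lies in $E^\tau_{<\ell}\cap K'\subseteq A^-$, and $Q^{\tau+1}$ satisfies \eqref{eq:linked} on $\Gamma^{\tau+1}\supseteq\Gamma^\tau$. Let $\nu_\tau$ be the number of edges of $Q^{\tau+1}\setminus Q^\tau$ that touch $\Gamma$. Then $|A^+\setminus A^-|\le\nu_\tau$. By \eqref{eq:linked}, the values of $\Psi_{\Gamma^\tau}$ on $K^-$ and $K'$ equal its values on $Q^\tau$ and $Q^{\tau+1}$. So Lemma~\ref{lem:stable}(b) and \eqref{eq:subset} give
\[
\varphi_{D^-}(A^-,K^-)\le\varphi_{D^-}(A^+,K')+2\nu_\tau+6\bigl(\Psi_\Gamma(Q^\tau)-\Psi_\Gamma(Q^{\tau+1})\bigr)\enspace.
\]

Finally, $E_{<\ell}$ and $E_{\le\ell}$ only shrink over time, so $A'\subseteq A^+$. Since also $D^-\subseteq D^{\tau+1}$, we get $\varphi_{D^-}(A^+,K')\le\Phi^{\tau+1}(C)$. Hence we can take
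\[
\delta_\tau=2k\chi_\tau+2\nu_\tau+6\bigl(\Psi_\Gamma(Q^\tau)-\Psi_\Gamma(Q^{\tau+1})\bigr)\enspace.
\]
We have $\sum_\tau\chi_\tau\le|\Gamma|$, and $\sum_\tau\nu_\tau\le4k|\Gamma|$ by \eqref{eq:backbone}. The last terms telescope to at most $6k|\Gamma|$.
\end{proof}

\begin{claim}\label{cl:end}
In the last iteration $\tau$, we have $\Phi^\tau(C)\le b(\Gamma)+14k|\Gamma|$ for all $C\subseteq F$.
\end{claim}
\begin{proof}
Here $\Gamma^\tau=\Gamma$. Let $H^*$ be a feasible graph with degrees at most $b_v$, and put $K'=K^\tau\cup H^*$. The set $A^\tau(C)$ contains all edges that do not touch $\Gamma$. By \eqref{eq:saturate}, it can be extended by at most $4k|\Gamma|$ edges to a set $A'$ such that $(A',K')$ is saturated. At most $b(\Gamma)$ edges of $H^*$ touch $\Gamma$, so $\varphi_{D^\tau}(A',K')\le b(\Gamma)$. Now apply Lemma~\ref{lem:stable}(b).
\end{proof}

Start with $C=\emptyset$, go through the iterations in order, and add each new $j$-critical edge to $C$. The potential starts at a nonnegative value. By the three claims, $|C_j|-16k|\Gamma|\le b(\Gamma)+14k|\Gamma|$.
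\end{proof}

\paragraph{The number of pruning steps.}
Let $X_\ell$ be the number of pruning steps of level $\ell$ in the whole run.

\begin{lemma}\label{lem:count}
With probability at least $1-n^{-3}$, every level $\ell$ satisfies
\[
X_\ell\le\Bigl(90\,\beta(\Gamma_\ell^*)+100\sum_{\ell'\ge\ell}\beta(\Gamma_{\ell'}^*)\Bigr)\log n\enspace.
\]
\end{lemma}
\begin{proof}
Fix $\ell$. The \emph{profile} of an iteration is the set of all pairs $(\ell',x)$ with $\ell'\ge\ell$, where $x$ is a vertex of $\Gamma_{\ell'}$ or an edge of $Q_{\ell'}$ that touches $\Gamma_{\ell'}$. The profile only grows during the run. Together with the demands seen so far and the orders $\pi_{\ell'}$ for $\ell'\ge\ell$, it determines the pruning up to the end of stage $\ell$. The remaining edges of $Q_{\ell'}$ play no role, because they have level below $\ell'$ and are present in stage $\ell'$ anyway.

The \emph{record} of the run is the set of pairs (profile, round number) over all iterations in which level $\ell$ is ready. Its \emph{size} $s$ is the cardinality of its largest profile, which is the final one. By \eqref{eq:backbone},
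\begin{equation}\label{eq:size}
s\le\sum_{\ell'\ge\ell}(1+4k)|\Gamma_{\ell'}^*|\le5\sum_{\ell'\ge\ell}\beta(\Gamma_{\ell'}^*)\enspace.
\end{equation}
If $s=0$, then $\Gamma^*_\ell$ is empty and $X_\ell=0$. So we consider only $s\ge1$.

There are at most $n^{15s}$ possible records of size $s$. To see this, list the elements of the final profile in order of appearance, which can be done in at most $n^{3s}$ ways. Every profile in the record is one of the $s+1$ prefixes of this list. The rounds paired with a given profile form an interval, since the profile only grows and level $\ell$ is ready at the end of every round. There are at most $n^6$ choices for this possibly empty interval. This gives at most $n^{3s+6(s+1)}\le n^{15s}$ records.

Now fix a possible record $\sigma$ of size $s$, and fix the orders $\pi_{\ell'}$ for $\ell'>\ell$. We do \emph{not} condition on $\sigma$ being the record of the run, so $\pi_\ell$ remains uniform. Let $\Gamma$ be the last value of $\Gamma_\ell$ according to $\sigma$, and let $M(\sigma)=b(\Gamma)+30k|\Gamma|$. For each pair in $\sigma$, simulate the pruning with that profile and the demands up to that round. Let $C_j(\sigma)$ be the set of edges that are $j$-critical in at least one of these simulations. The graph $J_j$ is formed before any edge of $F_j$ is examined in stage $\ell$. Hence $C_j(\sigma)\subseteq F_j$ is determined by $e_{j+1},\dots,e_m$.

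Let $Y_j(\sigma)$ be the indicator of the event that $e_j\in C_j(\sigma)$ and $|C_j(\sigma)|\le M(\sigma)$. The edges $e_{j+1},\dots,e_m$ determine all $Y_i(\sigma)$ with $i>j$. Given these edges, $e_j$ is uniform in $F_j$, so $Y_j(\sigma)=1$ with conditional probability at most $M(\sigma)/j$. Therefore $Y(\sigma)=\sum_jY_j(\sigma)$ satisfies
\[
\ex\bigl[2^{Y(\sigma)}\bigr]\le\prod_{j=1}^m\Bigl(1+\frac{M(\sigma)}{j}\Bigr)\le\exp\bigl(M(\sigma)(1+\ln m)\bigr)\le2^{3M(\sigma)\log n}\enspace.
\]
By Markov's inequality,
\begin{equation}\label{eq:tail}
Y(\sigma)\le(3M(\sigma)+20s)\log n
\end{equation}
fails with probability at most $n^{-20s}$. Take a union bound over all levels and all records. With probability at least $1-n\sum_{s\ge1}n^{-5s}\ge1-n^{-3}$, inequality \eqref{eq:tail} holds for all of them.

Finally, let $\sigma$ be the actual record of level $\ell$. Then $C_j(\sigma)=C_j$, and Lemma~\ref{lem:critical} gives $|C_j(\sigma)|\le M(\sigma)$ for all $j$. If a pruning step of level $\ell$ buys $e_j$, then $e_j\in C_j$, and so $Y_j(\sigma)=1$. No edge is bought twice, so $X_\ell\le Y(\sigma)$. The lemma follows from \eqref{eq:tail}, \eqref{eq:size}, and $M(\sigma)\le30\beta(\Gamma^*_\ell)$.
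\end{proof}

It remains to bound the number of levels.

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
Assume the event of Lemma~\ref{lem:count}, and write $B_\ell=\beta(\Gamma_\ell^*)$. We prove by downward induction that $B_{\ell+1}\le B_\ell/2$ for all $\ell\ge0$. This is trivial when $\Gamma_{\ell+1}^*$ is empty. Suppose that it holds for all levels above $\ell$.

Then $\sum_{i\ge\ell'}B_i\le B_{\ell'}+2B_{\ell'+1}\le3B_{\ell'}$ for every $\ell'\ge\ell$. Lemma~\ref{lem:count} gives $X_{\ell'}\le390B_{\ell'}\log n$ for these levels, and thus
\[
\sum_{\ell'\ge\ell}X_{\ell'}\le1170\,B_\ell\log n\enspace.
\]
Every nonempty set $\Gamma^*_{\ell'}$ has $1\le B_{\ell'}\le2n^2$. By the induction hypothesis, at most $2\log n+3\le5\log n$ of the sets with $\ell'\ge\ell$ are nonempty. So by \eqref{eq:backbone}, the linking steps of level at least $\ell$ buy at most $20B_\ell\log n$ edges that touch $\Gamma_\ell^*$. Altogether, the steps of level at least $\ell$ buy at most $1190B_\ell\log n$ edges that touch $\Gamma_\ell^*$.

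By Lemma~\ref{lem:aug}(a), a step raises the degree of a vertex by at most two. So every $v\in\Gamma_{\ell+1}^*$ received at least $\theta_v-1$ edges in steps that began while $v$ had level exactly $\ell$. These steps have level at least $\ell$, because a step of lower level buys only edges of $E_{<\ell}$. Counting endpoints, we obtain
\[
5000\,B_{\ell+1}\log n\le\sum_{v\in\Gamma_{\ell+1}^*}(\theta_v-1)\le2\cdot1190\,B_\ell\log n\enspace.
\]
Hence $B_{\ell+1}\le B_\ell/2$, which completes the induction.

Since $B_0\le2n^2$, no vertex has level above $2\log n+1$. Therefore $\deg_H(v)<(2\log n+2)\,\theta_v=O(\log^2 n)\cdot(b_v+k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We try the guesses $g=1,2,4,\dots$, beginning when the first demand arrives. For guess $g$ we run a fresh copy of \alg{} with $k=g$ and $b_v=g$ for all $v$. The copy has its own random orders and its own graph $H$, and it is given all demands from the beginning of the sequence. We buy whatever it buys. We move to the next guess as soon as a requirement exceeds $g$, or a degree in the copy's graph exceeds the bound $O(g\log^2 n)$ of Theorem~\ref{thm:bounds}. A guess $g\ge n$ is never abandoned.

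Each guess adds $O(g\log^2 n)$ to any degree. Let $g^*<2\OPT$ be the first guess that is at least $\OPT$. All requirements are at most $\OPT$, so Theorem~\ref{thm:bounds} applies to $g^*$. With probability at least $1-n^{-3}$ we never go beyond $g^*$, and the maximum degree is $\sum_{g\le g^*}O(g\log^2 n)=O(\log^2 n)\cdot\OPT$. Degrees are always less than $n$, so the same bound holds in expectation.
\end{proof}

\section{An Asymptotically Tight Lower Bound}

We compose two known adversaries. The outer one is the elimination tournament that gives the $\Omega(\log n)$ bound in~\cite{DEHLR16}. The inner one is the descent in a binary tree used for online tree augmentation (see~\cite{GKR12,GS26}). Each match of the tournament becomes a descent, which costs the algorithm $\Omega(\log n)$ edges and the optimum only one.

Let $h=\lfloor(\log n)/3\rfloor\ge1$, and let $Z$ be a set of $2^h$ vertices. For every pair $p=\{z,z'\}\subseteq Z$, create a vertex $c_p$ and a complete binary tree $T_p$ of depth $h$. Join the root of $T_p$ to $c_p$, and join every leaf of $T_p$ to both $z$ and $z'$. Finally, add a cycle through $Z$ and all vertices $c_p$, and fix a vertex $o$ on it. The graph has at most $2^{3h}\le n$ vertices, and we pad it with isolated ones.

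The demands are generated in $h$ phases. Initially all vertices of $Z$ are \emph{alive}. In each phase the alive vertices are split into pairs, and the pairs play one after another. In the \emph{match} of a pair $p$, we choose a uniformly random root-to-leaf path $v_0,\dots,v_h$ in $T_p$ and present the demands $(v_i,o,2)$ for $i=0,\dots,h$. Then a fair coin decides which vertex of $p$ stays alive. The sequence does not depend on the algorithm.

\begin{lemma}\label{lem:match}
Every such sequence has $\OPT\le3$. For every deterministic algorithm and every match $p$, conditioned on the earlier matches, the expected number of bought edges between $p$ and the leaves of $T_p$ at the end of the match is at least $h/2$.
\end{lemma}
\begin{proof}
Take the cycle, and for each match add the path that runs from $c_p$ through $v_0,\dots,v_h$ to the loser of the match. This graph is $2$-edge-connected and contains all endpoints of demands. Every vertex of $Z$ loses at most once, and every pair plays at most once. So all degrees are at most $3$.

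For the second statement, let $U_i$ be the vertex set of the subtree rooted at $v_i$. Exactly one edge that crosses $U_i$ is not a leaf-to-$p$ edge. So after serving $(v_i,o,2)$, the algorithm owns an edge between $p$ and some leaf in $U_i$. For $i<h$, the child $v_{i+1}$ is uniform and independent of the algorithm's choices so far. Hence this leaf lies in $U_i\setminus U_{i+1}$ with probability $1/2$. The $h$ sets $U_i\setminus U_{i+1}$ are disjoint, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
It suffices to consider a deterministic algorithm on the random sequence. At the end of a match $p$, credit each vertex of $p$ with the bought edges that join it to leaves of $T_p$. Different matches use different trees, so the total credit of a vertex is at most its degree.

The coin of a match is independent of everything bought up to that point. So the winner's expected total credit is the average of the totals of the two players. By Lemma~\ref{lem:match}, the expected average credit of the alive vertices thus grows by at least $h/4$ in each phase. The last alive vertex has expected degree at least $h^2/4$, while $\OPT\le3$. The competitive ratio is at least $h^2/12=\Omega(\log^2 n)$.
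\end{proof}

\appendix
\section{Pseudocode}

\begin{algorithm}[H]
\textbf{Input:} A graph $G$, bounds $b_v$, an integer $k$, and an online sequence of demands.

\textbf{Output:} A growing edge set $H$ that is feasible for the demands seen so far.

\textbf{Before the first demand:}
\begin{algorithmic}[1]
\STATE Set $H=\emptyset$. For $\ell=0,\dots,n-1$, set $Q_\ell=\emptyset$ and draw a random order $\pi_\ell$ of $E$.
\end{algorithmic}

\textbf{When a demand arrives:}
\begin{algorithmic}[1]
\LOOP
\STATE Compute all levels from $H$, and set $J=E$.
\FOR{$\ell=n-1$ down to $0$}
\STATE Set $J=J\cup Q_\ell$.
\FOR{each edge $e\notin Q_\ell$ of level $\ell$, in the reverse of the order $\pi_\ell$}
\STATE If $J-e$ is feasible, set $J=J-e$.
\ENDFOR
\STATE Let $W_\ell$ be the set of edges of level $\ell$ in $J\setminus Q_\ell$.
\ENDFOR
\STATE Find the highest $\ell$ that is not linked or has $W_\ell\not\subseteq H$. If there is none, end the round.
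\IF{some pair $a,b\in\Gamma_\ell$ violates \eqref{eq:linked}}
\STATE Add a minimal $(a,b)$-augmentation $N\subseteq H\cup E_{\le\ell}$ of $Q_\ell$ to $Q_\ell$ and to $H$.
\ELSE
\STATE Add one edge of $W_\ell\setminus H$ to $H$.
\ENDIF
\ENDLOOP
\end{algorithmic}
\caption{Random Pruning (\alg{})}
\label{alg:rp}
\end{algorithm}

\end{document}
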